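\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\widetilde}
\renewcommand{\d}{\mathrm{d}}

\title{Coupling, halving, equal filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kendall [\emph{Bernoulli} \textbf{21} (2015) 1014--1046] settled a question of
\'Emery by showing that two Bene\v{s}--Karatzas--Rishel (BKR) diffusions,
started anywhere except at the origin, can be made to coalesce in finite time
while generating the same filtration. His proof approximates an immersed
coupling by solutions of time-delayed equations and concatenates the
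approximations. This paper gives a short proof which involves no
approximation. The driving Brownian motions are alternately reflected and
synchronized, in such a way that either can be read off from the other, and
success follows from one submartingale inequality. The construction is first
carried out for Brownian motion with its local time at $0$. An independent
section gives a short proof of Kendall's optimality theorem for immersed
couplings of that process.
\end{abstract}

\section{Introduction}

A coupling realizes two copies of a process, with different starting points,
on one probability space. It is \emph{successful} if almost surely the copies
agree from some finite time onwards; see Lindvall \cite{Lindvall} for the
general theory. Our concern is with couplings which respect the flow of
information, and we use the terminology of Kendall \cite{Kendall}.

\begin{defn}
A coupling is \emph{immersed} if there is a filtration, containing both natural
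filtrations, in which the martingales of each natural filtration are still
martingales. It is \emph{equi-filtration} if the two natural filtrations are
equal (in which case it is certainly immersed).
\end{defn}

The \emph{BKR diffusion} of Bene\v{s}, Karatzas and Rishel \cite{BKR} is a pair
$(X,Y)$ of real Brownian motions, in a common filtration, such that
\begin{equation}\label{eq:BKR}
\sgn(X)\,\d X+\sgn(Y)\,\d Y=0 .
\end{equation}
\'Emery \cite{Emery09} constructed a successful immersed coupling from any two
non-zero starting points, and asked for a successful equi-filtration coupling.
Kendall \cite[Section 4.2]{Kendall} proved that one always exists. Our
objective is a simpler proof of this result, which is Theorem~\ref{thm:main}
below.

\'Emery's coupling is governed by an equation of Tanaka type, so one copy does
not determine the signs of the excursions of the other. Kendall inserts a time
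delay into that equation to obtain a strong solution. The copies then miss each
other, and the errors in both coordinates must be estimated, and then removed by
infinitely many further delayed couplings with suitably chosen tolerances.
There are also general results on approximating immersed couplings by
equi-filtration ones (\'Emery \cite{Emery05}, Cont and Lim \cite{ContLim}), but
weak approximation does not by itself give exact meeting.

We do not start from an immersed coupling, and so need no delayed equations and
no estimates of approximation error. The rule is explicit: \emph{reflect until
the gap between the $Y$-coordinates is halved, synchronize until the
$X$-coordinates agree, and repeat}. The idea of alternating these two moves on
geometrically decreasing scales is due to Ben Arous, Cranston and Kendall
\cite{BCK}, who used it for Brownian motion with its time integral (see also
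Kendall and Price \cite{KP}). What is shown here is that it also works for the
singular functional $\int\sgn(Y)\,\d Y$, where it removes the difficulty about
filtrations. From \cite{Kendall} we retain the local identification of a BKR
diffusion with a Brownian motion and its local time, and the device of
restarting after a failure.

Section~\ref{sec:local} describes this halving coupling for Brownian motion with
local time, and Section~\ref{sec:BKR} applies it to BKR diffusions. These two
sections contain the whole proof of Theorem~\ref{thm:main}, and assume only
textbook stochastic calculus \cite{DM,RY}. Section~\ref{sec:optimal}, which is
not needed for that proof, re-derives the optimality theorem of \cite{Kendall}.
Section~\ref{sec:conclusion} lists some questions.

Throughout, natural filtrations carry the usual augmentation and $\sgn(0)=1$.
The latter choice never affects an integral, since Brownian motion spends no
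time at $0$.

\section{Equi-filtration coupling of Brownian motion with local time}
\label{sec:local}

\subsection{Switching controls}

All our equi-filtration couplings are built from the following kind of control.

\begin{defn}
Let $A$ be a real Brownian motion with natural filtration $\F$. Let
$0=\tau_0\le\tau_1\le\cdots$ be finite $\F$-stopping times, and let
$\xi_n\in\{-1,+1\}$ be $\F_{\tau_n}$-measurable. The process $J$ which equals
$\xi_n$ on $(\tau_n,\tau_{n+1}]$, and $+1$ at all other times, is called a
\emph{switching control} for $A$.
\end{defn}

Note that the $\tau_n$ may accumulate at a finite time. The next lemma iterates
the familiar fact that reflection at a stopping time is an involution (see, for
example, Brossard and Leuridan \cite{BL}; locally constant controls are also
used in \cite{Emery05}).

\begin{lem}\label{lem:switch}
If $J$ is a switching control for $A$, then $\wt A=\int J\,\d A$ is a Brownian
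motion with the same natural filtration as $A$.
\end{lem}

\begin{proof}
By L\'evy's characterization $\wt A$ is a Brownian motion, and its natural
filtration $\wt\F$ is contained in $\F$. Brownian stopping times are
predictable, so almost surely $\tau_n=\tau_n(A)$ and $\xi_n=\xi_n(A)$, where
$\tau_n(\cdot)$ is a stopping time of the uncompleted coordinate filtration on
path space and $\xi_n(\cdot)$ is measurable at that time. By Galmarino's test,
$\tau_n(w)$ and $\xi_n(w)$ are unchanged if the path $w$ is altered after time
$\tau_n(w)$. (For these standard facts see \cite[Chapter IV]{DM}.)

Suppose that some continuous $\wt\F$-adapted process $W$ agrees with $A$ on
$[0,\tau_n]$, as is trivially the case for $n=0$. Then $\tau_n=\tau_n(W)$ is an
$\wt\F$-stopping time and $\xi_n=\xi_n(W)$ is $\wt\F_{\tau_n}$-measurable. Hence
\[
W_{t\wedge\tau_n}+\xi_n\bigl(\wt A_t-\wt A_{t\wedge\tau_n}\bigr)
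\]
is continuous and $\wt\F$-adapted, and it agrees with $A$ on $[0,\tau_{n+1}]$.
By induction these conclusions hold for every $n$. So $J$ is
$\wt\F$-predictable, and $A=A_0+\int J\,\d\wt A$ is $\wt\F$-adapted.
\end{proof}

\subsection{Coordinates from the Tanaka formula}

Let $Y$ be a Brownian motion and $L$ its local time at $0$, with any initial
values, and put $X=L-|Y|$. Coupling $(Y,L)$ is the same as coupling $(X,Y)$. If
a second copy is driven by means of a control $J$, then the Tanaka formula gives
\begin{equation}\label{eq:model}
\d X=-\sgn(Y)\,\d Y,\qquad
\d\wt X=-\sgn(\wt Y)\,\d\wt Y,\qquad
\d\wt Y=J\,\d Y .
\end{equation}
Introduce the midpoint, half-gap and discrepancy
\[
M=\tfrac12(Y+\wt Y),\qquad G=\tfrac12(Y-\wt Y),\qquad D=X-\wt X ,
\]
and note that $|M|+|G|=|Y|\vee|\wt Y|$. Since $Y\wt Y=M^2-G^2$, the two values
of $J$ act as follows:
\begin{align}
J=-1:&\quad \d M=0,\quad \d G=\d Y,\quad
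 \d D=-2\sgn(M)\,1_{\{|G|<|M|\}}\,\d G;\label{eq:refl}\\
J=+1:&\quad \d G=0,\quad \d M=\d Y,\quad
 \d D=-2\sgn(G)\,1_{\{|M|<|G|\}}\,\d M.\label{eq:sync}
\end{align}

\subsection{The halving coupling}

\begin{defn}[Halving coupling]
A \emph{cycle} with parameter $a>0$ has two stages:
\begin{enumerate}
\item \emph{reflection} ($J=-1$) until $|G|=a$; then
\item \emph{synchronization} ($J=+1$) until both $D=0$ and $|M|\le a$.
\end{enumerate}
The \emph{halving coupling} runs successive cycles with parameters
$a_n=2^{-n-3}$, $n=1,2,\ldots$. It is stopped, and said to \emph{default}, if
$|Y|\vee|\wt Y|$ reaches $1$ during some cycle.
\end{defn}

\begin{lem}\label{lem:cycle}
Suppose that a cycle with parameter $a\le\frac1{16}$ starts with
$|Y_0|\vee|\wt Y_0|\le r\le\frac34$ and $|D_0|\le\delta$. Then it is completed
without default with probability at least
\[
(1-r-2a)^2\exp\bigl(-8(\delta+r+a)/\sqrt a\,\bigr).
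\]
\end{lem}

\begin{proof}
Each stage ends in finite time, by completion or default, since $Y$ eventually
leaves $(-1,1)$.

\emph{Reflection.} Let $\sigma$ be the end of this stage and $C$ the event that
it is completed. Here $m=|M|\le r$ is constant, and by \eqref{eq:refl} the
martingale $D$ moves only while $|G|<m$.

If $|G_0|\ge a$, then $|G|$ is a Brownian motion run until it leaves $(a,1-m)$,
so
\[
\Prob[C]=\frac{1-m-|G_0|}{1-m-a}\ge1-r .
\]
The Green function of Brownian motion killed at $a$ is at most $2(u-a)$ at
level $u>a$, so the mean time which $|G|$ spends below $m$ is at most $r^2$. If
instead $|G_0|<a$, then $\Prob[C]=1$ and $\E[\sigma]\le a^2$.

In both cases $\E[(D_\sigma-D_0)^2]\le4(r+a)^2$ and
$\Prob[C]\ge1-r\ge\frac14$. Therefore
\begin{equation}\label{eq:mean}
\E\bigl[\,|D_\sigma|\bigm|C\,\bigr]\le4\bigl(\delta+2(r+a)\bigr)
\le8(\delta+r+a).
\end{equation}

\emph{Synchronization.} Now $|G|=a$, and default means that $|M|$ reaches
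$1-a$. The process $D$ cannot change sign during this stage: if it vanishes
while $|M|>a$, then by \eqref{eq:sync} it stays at $0$ until the stage ends. Put
$\lambda=1/\sqrt a\ge4$ and
\[
N=e^{-\lambda|D|}\varphi(M),\qquad
\varphi(u)=\begin{cases}
1-a-|u| & \text{if } |u|\ge a,\\[2pt]
1-a-\dfrac{u^2+a^2}{2a} & \text{if } |u|<a .
\end{cases}
\]
As $\varphi'$ is Lipschitz, It\^o's formula applies. While $|M|>a$, the process
$D$ is constant and $\varphi$ is linear, so $N$ has no drift. While $|M|<a$, we
have $\d|D|=\pm2\,\d M$, $\varphi\ge\frac12$, $|\varphi'|\le1$ and
$\varphi''=-\lambda^2$, so the drift of $N$ is
\[
\tfrac12e^{-\lambda|D|}\bigl(4\lambda^2\varphi\mp4\lambda\varphi'+\varphi''\bigr)
\;\ge\;\tfrac12e^{-\lambda|D|}\bigl(\lambda^2-4\lambda\bigr)\;\ge\;0 .
\]
Thus $N$ is a bounded submartingale during the stage. Its final value is $0$ on
default and at most $1$ on completion. So on $C$ the probability of completion,
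given the past at time $\sigma$, is at least
\[
N_\sigma\ge(1-r-2a)\,e^{-\lambda|D_\sigma|}.
\]
Average over $C$ using Jensen's inequality and \eqref{eq:mean}, and multiply by
$\Prob[C]\ge1-r$.
\end{proof}

The halving coupling \emph{at scale $h$} uses parameters $ha_n$ and defaults at
level $h$.

\begin{thm}\label{thm:halving}
There is an absolute constant $p>0$ with the following property. If the system
\eqref{eq:model} starts with
\begin{equation}\label{eq:start}
|Y|\vee|\wt Y|\le\tfrac34h,\qquad|X-\wt X|\le h,
\end{equation}
then with probability at least $p$ the halving coupling at scale $h$ never
defaults. On that event its cycles almost surely accumulate at a finite time
$T$, and $(X_T,Y_T)=(\wt X_T,\wt Y_T)$.
\end{thm}

\begin{proof}
By Brownian scaling take $h=1$. Lemma~\ref{lem:cycle}, with $r=\frac34$ and
$\delta=1$, gives an absolute lower bound $p_1>0$ for the first cycle. On
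completion of cycle $n-1$ we have
\begin{equation}\label{eq:end}
D=0,\qquad|Y|\vee|\wt Y|\le2a_{n-1}=4a_n .
\end{equation}
By Lemma~\ref{lem:cycle} and the strong Markov property, all cycles are
completed with probability at least
\[
p=p_1\prod_{n\ge2}(1-6a_n)^2e^{-40\sqrt{a_n}},
\]
which is positive because $\sum\sqrt{a_n}<\infty$. On this event the Brownian
motion $Y$ stays in $(-1,1)$ before $T$, so $T<\infty$. Finally \eqref{eq:end}
and continuity give $D_T=0$ and $Y_T=\wt Y_T=0$.
\end{proof}

In passing, this recovers the existence theorem of \cite[Section 3]{Kendall}.

\begin{cor}
Brownian motion with its local time at $0$ has a successful equi-filtration
coupling from any two initial conditions.
\end{cor}

\begin{proof}
Run the halving coupling at scale $h=2(1+|Y|+|\wt Y|+|D|)$, restarting with the
current value of $h$ after each default. Almost surely some attempt succeeds,
and thereafter we take $J=1$. An attempt which defaults has only finitely many
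stages, so $J$ is a switching control and Lemma~\ref{lem:switch} applies.
\end{proof}

\section{Application to BKR diffusions}\label{sec:BKR}

\subsection{The driving Brownian motion}

On setting $A=\int\sgn(Y)\,\d X$, we see from \eqref{eq:BKR} that $Z=(X,Y)$ is a
BKR diffusion exactly when
\begin{equation}\label{eq:drive}
\d X=\sgn(Y)\,\d A,\qquad\d Y=-\sgn(X)\,\d A
\end{equation}
for a Brownian motion $A$, which is said to \emph{drive} $Z$. The following
facts are known (compare \cite[Section 4.1]{Kendall}); we include the proof for
completeness.

\begin{lem}\label{lem:drive}
Given a Brownian motion $A$ and a starting point $Z_0\ne0$, the system
\eqref{eq:drive} has a unique solution $Z$. It has the same natural filtration
as $A$, and $|X|+|Y|$ is non-decreasing. If $g$ is a $2\times2$ signed
permutation matrix, then $gZ$ is a BKR diffusion driven by $(\det g)A$.
\end{lem}

\begin{proof}
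In the Tanaka formula for $|X|+|Y|$ the stochastic integrals cancel, leaving
only local times. So along any solution $|X|+|Y|$ is non-decreasing, and the
larger of $|X|$, $|Y|$ is at least $c=\frac12(|X_0|+|Y_0|)>0$.

Suppose, say, that $|X_0|\ge c$. Until $X$ vanishes, the second equation of
\eqref{eq:drive} gives $Y$ explicitly in terms of $A$, and the first then gives
$X$. When $X$ vanishes we have $|Y|\ge c$, and we continue with the roles
exchanged. Each such step requires a Brownian motion to travel a distance at
least $c$, so the steps do not accumulate. This yields a unique solution,
adapted to $A$. Conversely $\d A=\sgn(Y)\,\d X$.

The last assertion is immediate for $(x,y)\mapsto(x,-y)$ and
$(x,y)\mapsto(y,x)$, and these maps generate the group.
\end{proof}

\subsection{Construction of the coupling}

While $X>0$, equation \eqref{eq:drive} reads $\d Y=-\d A$ and
$\d X=-\sgn(Y)\,\d Y$, as in \eqref{eq:model}. It remains to bring the two
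diffusions within range of Theorem~\ref{thm:halving}. We do this up to a
rotation, which is removed at the end.

\begin{thm}\label{thm:main}
For any two non-zero points of the plane there are BKR diffusions, started at
these points, which have the same natural filtration and almost surely coincide
from some finite time onwards.
\end{thm}

\begin{proof}
Let $Z$ be driven by $A$, and let $\wt Z$ be driven by $\wt A=\int J\,\d A$,
where $J$ is defined stage by stage below. By Lemma~\ref{lem:drive}, at each
stage both diffusions are adapted to the natural filtration $\F$ of $A$.

\emph{Step 1: making the Euclidean norms comparable.} Use $J=1$ until
\[
\tfrac89\le\|Z\|^2/\|\wt Z\|^2\le\tfrac98 .
\]
All four coordinates are Brownian motions, so $Q=\|Z\|^2-\|\wt Z\|^2$ is a
continuous martingale. Stopped at the end of this step, it has constant sign
and therefore converges. But $|Q|\ge\|Z\|^2/9\ge X^2/9$ for as long as the step
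lasts, and $X$ is unbounded. So the step ends in finite time.

\emph{Step 2: coupling up to a rotation.} Let $h$ be the smaller of the two
norms at the end of Step 1. Choose rotations $g$ and $\wt g$, through multiples
of a right angle, which take the current positions of $Z$ and $\wt Z$
respectively into the sector $\{x\ge|y|\}$. For this step only, write
$(X,Y)=gZ$ and $(\wt X,\wt Y)=\wt g\wt Z$; these are still driven by $A$ and
$\wt A$.

Initially both norms lie in $[h,3h/\sqrt8]$. Hence $|Y|,|\wt Y|\le\frac34h$ and
$X,\wt X\in[h/\sqrt2,3h/\sqrt8]$, which gives \eqref{eq:start}. By
Lemma~\ref{lem:drive}, the inequalities $|X|+|Y|\ge h$ and
$|\wt X|+|\wt Y|\ge h$ persist. So $X$ and $\wt X$ stay positive, and
\eqref{eq:model} holds, for as long as $|Y|\vee|\wt Y|<h$. We may therefore run
the halving coupling at scale $h$. If it defaults, return to Step 1.

By Theorem~\ref{thm:halving}, each attempt succeeds with conditional
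probability at least $p$. So almost surely one of them succeeds, at a finite
stopping time $T$, and then $\wt Z_T=kZ_T$ for the $\F_T$-measurable rotation
$k=\wt g^{-1}g$. Take $J=1$ from then on, so that $\wt Z=kZ$ after $T$ by
Lemma~\ref{lem:drive}.

Each attempt which defaults has only finitely many stages. The ends of all the
stages thus form a single increasing sequence of stopping times, and $J$ is a
switching control. By Lemma~\ref{lem:switch}, $\wt A$ generates $\F$.

\emph{Step 3: removing the rotation.} Write $Z=(X,Y)$ again. Let $T_1$ be the
first time from $T$ onwards at which $|X|=|Y|$, let $T_2$ be the next zero of
$X$, and let $T_3$ be the next zero of $Y$ after that. These times are finite,
because both $X$ and $Y$ vanish at arbitrarily large times.

Since $|X_{T_1}|=|Y_{T_1}|$, we have $kZ_{T_1}=k_1Z_{T_1}$ for a diagonal matrix
of signs $k_1=\operatorname{diag}(\varepsilon,\varepsilon')$. Put
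$k_2=\operatorname{diag}(1,\varepsilon')$ and
\[
\widehat Z=\wt Z\ \text{ on }[0,T_1],\qquad
\widehat Z=k_iZ\ \text{ on }[T_i,T_{i+1}]\ \ (i=1,2),\qquad
\widehat Z=Z\ \text{ on }[T_3,\infty).
\]
The definitions agree at $T_1$, $T_2$ and $T_3$. Since $\d\wt A=\d A$ after
$T$, Lemma~\ref{lem:drive} shows that $\widehat Z$ is the BKR diffusion started
at $\wt Z_0$ and driven by $\int\widehat J\,\d\wt A$, where
$\widehat J=\det k_i$ on $(T_i,T_{i+1}]$ for $i=1,2$, and $\widehat J=1$
otherwise. This is a switching control for $\wt A$. By
Lemmas~\ref{lem:switch} and~\ref{lem:drive}, both $\widehat Z$ and $Z$ generate
$\F$, and they form the required coupling.
\end{proof}

\section{Optimality amongst immersed couplings}\label{sec:optimal}

The other principal result of \cite{Kendall} also has a proof free of
approximation. Return to the notation of Section~\ref{sec:local}, in which
$X=L-|Y|$ is a Brownian motion and $L_t=L_0\vee\sup_{s\le t}X_s$. Label the
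copies so that $X_0\ge\wt X_0$. The \emph{reflection/synchronized coupling}
reflects $X$ and $\wt X$ until they meet, and then synchronizes them until the
time $T^*$ at which they reach $L\vee\wt L$. At that time $L=\wt L$ and
$Y=\wt Y=0$.

The following theorem is proved in \cite[Section 2.3]{Kendall} by reduction to
bang-bang controls. We use instead the standard argument behind Knight's theorem
on orthogonal martingales \cite[Chapter V]{RY}. The two bounds at the end
correspond to the two cases in Kendall's proof.

\begin{thm}
Suppose that $L_0\ne\wt L_0$. For any immersed coupling, the first time $T$ at
which $(X,L)=(\wt X,\wt L)$ satisfies $\Prob[T\le t]\le\Prob[T^*\le t]$ for all
$t>0$.
\end{thm}

\begin{proof}
We first show that $X_T=L_T$ almost surely on $\{T<\infty\}$. Suppose that
$X_T<L_T=c$, and let $\rho,\wt\rho\le T$ be the first times at which $L,\wt L$
equal $c$. If $\rho=\wt\rho$, then this time is positive because
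$L_0\ne\wt L_0$. All four processes then equal $c$ at that time, so $T=\rho$ and
$X_T=c$, a contradiction. Otherwise, say $\rho<q<\wt\rho$ with $q$ rational.
Then $\wt\rho$ is the first time after $q$ at which $\wt X$ hits $L_q=c$, and
$\wt\rho<T$. By the strong Markov property $\wt X$ exceeds $c$ immediately
afterwards, contradicting $\wt L_T=c$.

Fix $t$, and modify the coupling so that $X$ and $\wt X$ move independently
after time $t$. The martingales $U=\frac12(X+\wt X)$ and $V=\frac12(X-\wt X)$
are orthogonal, their brackets tend to infinity, and
$\langle U\rangle_s+\langle V\rangle_s=s$. Write $V=\gamma(\langle V\rangle)$,
where $\gamma$ is a Brownian motion started at $V_0\ge0$. For a deterministic
step function $f$ of compact support, the stochastic exponential of
$i\int f(\langle V\rangle)\,\d V$ is a bounded martingale orthogonal to $U$, and
its limit is a constant multiple of $\exp(i\int f\,\d\gamma)$. Hence, in the
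common filtration $\F$,
\[
\E\Bigl[(U_s-U_r)\exp\Bigl(i\int f\,\d\gamma\Bigr)\Bigm|\F_r\Bigr]=0
\qquad(r<s).
\]
By uniqueness of Fourier transforms, $U$ is still a martingale when the whole
path of $\gamma$ is added to $\F_0$. So, given $\gamma$, the increments of $U$
after any finite stopping time of this enlarged filtration form a Brownian
motion in the clock $\langle U\rangle$.

Let $\sigma$ be the first zero of $\gamma$, let $K=\max_{[0,\sigma]}\gamma$, and
let $\theta$ be the first time at which $V=K$; this is a stopping time of the
enlarged filtration. Put $b=(L_0\vee\wt L_0)-U_0$. On $\{T\le t\}$ we have
$V_T=0$, so $\theta\le T$ and $\langle U\rangle_T\le t-\sigma$. Moreover
\[
U_T=L_T=\wt L_T\ge U_0+b,\qquad U_T=L_T\ge X_\theta=U_\theta+K .
\]
Let $\Psi(c,u)$ be the probability that Brownian motion rises by $c$ within time
$u$ (zero if $u<0$). Considering $U$ from time $0$ and from time $\theta$, we
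obtain
\[
\Prob[T\le t\mid\gamma]\le\Psi(b,t-\sigma)\wedge\Psi(K,t-\sigma)
=\Psi(b\vee K,t-\sigma).
\]
Under the reflection/synchronized coupling, $U$ is constant up to time $\sigma$
and then has to rise by exactly $b\vee K$. So the right-hand side has mean
$\Prob[T^*\le t]$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

BKR diffusions can be coupled successfully using only reflections of the driving
Brownian motion at hitting times. Equality of the filtrations then follows from
the form of the control, and the only quantitative estimate required is
Lemma~\ref{lem:cycle}. We have made no attempt at speed. In particular, the
delayed couplings of \cite{Kendall} can be taken close to the
reflection/synchronized coupling, and no such claim is made for the halving
coupling. Two questions suggest themselves.
\begin{enumerate}
\item What is the tail behaviour of the coupling time in
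Theorem~\ref{thm:main}, and how far can it be improved by letting the parameters
$a_n$ depend on the current state?
\item Kendall \cite[Section 5]{Kendall} asks about coupling Brownian motion with
its local times at several levels. Can cycles be nested for this purpose, in the
spirit of the treatment of iterated time integrals in \cite{KP}?
\end{enumerate}

\end{document}
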